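# A short proof of moment bounds for the Erdős–Hooley Delta-function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Delta(n)$ be the largest number of divisors of $n$ lying in an interval of the form $]\mathrm e^u,\mathrm e^{u+1}]$. We give a short proof of the upper bounds of La Bretèche and Tenenbaum for the weighted real moments of $\Delta$. One exponential moment replaces the usual induction on power moments. The proof also lowers the exponents: in particular, $\sum_{n\leqslant x}\Delta(n)\ll x(\log\log x)^2$.

**Keywords:** Concentration of divisors, Erdős–Hooley Delta-function, weighted moments, exponential moment.

**2020 Mathematics Subject Classification:** primary 11N37; secondary 11K65.

## 1. Introduction

The Erdős–Hooley function measures how closely the divisors of an integer $n\geqslant1$ can cluster. It is given by
$$\Delta(n):=\max_{u\in\mathbb R}\Delta(n,u),\qquad \Delta(n,u):=\big|\{d: d\mid n,\ \mathrm e^u<d\leqslant \mathrm e^{u+1}\}\big|.$$
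It goes back to Erdős [4], and Hooley [8] showed that its averages govern a number of Diophantine problems. The classical theory is presented in [7].

Write $\log_k$ for the $k$-th iterate of the logarithm, and put $S(x):=\sum_{n\leqslant x}\Delta(n)$. Koukoulopoulos and Tao [9] proved that $S(x)\ll x(\log_2x)^{11/4}$, and La Bretèche and Tenenbaum [2] reduced the exponent to $5/2$. In the other direction, Ford, Koukoulopoulos and Tao [5] showed that $S(x)\gg x(\log_2x)^{1+\eta+o(1)}$, with $\eta\approx0.3533$.

For $z>0$, let $\mathcal M_z$ be the set of multiplicative functions $\varrho\geqslant0$ which are bounded on prime powers and such that, for some $c>0$,
$$\sum_{p\leqslant y}\varrho(p)\log p=zy+O\big(y/(\log y)^c\big)\qquad(y\geqslant2).\tag{1.1}$$
The letter $p$ always stands for a prime. We are concerned with the moments
$$S_{t,\varrho}(x):=\sum_{n\leqslant x}\varrho(n)\Delta(n)^t\qquad(t\geqslant1,\ \varrho\in\mathcal M_z).$$
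Set
$$\beta:=2^tz-t,\qquad z_t:=t/(2^t-1),\qquad\delta:=\mathbf 1_{z=z_t},$$
so that $\beta-z$ has the sign of $z-z_t$. By work of Hall and Tenenbaum [6] (see also [3; §1]), one has $S_{t,\varrho}(x)=x(\log x)^{\max\{\beta,z\}-1+o(1)}$. The main theorem of La Bretèche and Tenenbaum's paper [3] states that, for large $x$,
$$S_{t,\varrho}(x)\ll\begin{cases}x(\log x)^{\beta-1}(\log_2x)^{t+1+t\delta}&\text{if } z\geqslant z_t,\\ x(\log x)^{z-1}(\log_2x)^{2t+t/s}&\text{if } z<z_t,\end{cases}\tag{1.2}$$
where $s>t$ solves $z_s=z$.

The proof in [3] extends the method of [9]. Outside suitable exceptional sets, it bounds the integrals $M_q(n):=\int_{\mathbb R}\Delta(n,u)^q\,\mathrm du$ by induction on $q$. Starting the induction requires multiple Fourier integrals, a second induction on integral $t$, and an interpolation to real $t$.

Our approach is to treat all $q$ at once. We define $D(n)>0$ by the equation
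$$D(n)\int_{\mathbb R}\big(\mathrm e^{\Delta(n,u)/D(n)}-1\big)\,\mathrm du=2\tau(n),\tag{1.3}$$
where $\tau(n)$ is the number of divisors of $n$. Then $\Delta(n)\ll D(n)\log 2\tau(n)$. Moreover, multiplying $n$ by a new prime $p$ at most doubles $D(n)$, and on average over $p$ it adds only about $\tau(n)/\log p$. This last quantity does not involve $D$, so the increments can simply be summed. The argument is the same for all real $t\geqslant1$ and all $z>0$, and it gives the following result.

**Theorem 1.1.** *Let $t\geqslant1$, $z>0$ and $\varrho\in\mathcal M_z$. For $x\geqslant3$, we have*
$$S_{t,\varrho}(x)\ll x(\log x)^{\max\{\beta,z\}-1}(\log_2x)^{t+t\delta}.\tag{1.4}$$

*Remarks.* (i) This contains both parts of (1.2). It saves a factor $\log_2x$ in the first and a factor $(\log_2x)^{t+t/s}$ in the second.

(ii) In some parameter ranges, special arguments give more than (1.4). See [3; th. 1.3, th. 1.4] for $t\geqslant2$ and large $z$, and [1; §1] for $t=1$ and $z$ away from $1$.

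Taking $t=z=1$ and $\varrho=\mathbf 1$, we improve on the bound of [2].

**Corollary 1.2.** *For $x\geqslant3$, we have $S(x)\ll x(\log_2x)^2$.*

A few more lines give a further saving on the critical line $z=z_t$. They are not needed for (1.2).

**Theorem 1.3.** *Let $t\geqslant1$, $z=z_t$ and $\varrho\in\mathcal M_z$. For $x\geqslant3$, we have*
$$S_{t,\varrho}(x)\ll x(\log x)^{z-1}(\log_2x)^{t+1}.$$

Several ingredients come from earlier work. The integrals $M_q(n)$, and the study of their growth as primes are adjoined to $n$, are due to Maier and Tenenbaum [10] and Tenenbaum [12]. From [9] we take the normalisation by $\tau(n)$ and the way of averaging over the new prime. The thresholds imposed on $M_q(n)/\tau(n)$ in [9] and [3] grow roughly like $q!\,T^{q-1}$, and this suggested (1.3), which is a variant of the Luxemburg norm of an exponential Orlicz space. The new step is Proposition 4.2.

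Apart from Chebyshev's bound, the only result on primes that we quote is the Brun–Titchmarsh inequality [11; th. 2]: the prime counting function satisfies
$$\pi(v+h)-\pi(v)\leqslant 2h/\log h\qquad(v>0,\ h>1).\tag{1.5}$$

## 2. Notation

Implied constants may depend on $t$, $z$ and $\varrho$. Let $\omega(n)$ be the number of distinct prime factors of $n$. For $y\geqslant1$, we write $\sum^{y}$ for a sum over the squarefree integers with no prime factor exceeding $y$. Put
$$Z_\varrho(y):=\prod_{p\leqslant y}\Big(1+\frac{\varrho(p)}p\Big),\qquad \mathbb E_y(f)=\mathbb E_{y,\varrho}(f):=\frac1{Z_\varrho(y)}\sum_n\nolimits^{y}\frac{\varrho(n)f(n)}n.$$
Thus $\mathbb E_y$ is the expectation for a probability measure on a finite set.

Partial summation in (1.1) gives $\sum_{p\leqslant y}\varrho(p)/p=z\log_2y+O(1)$ for $y\geqslant2$. Also, $2^{a\omega}\varrho\in\mathcal M_{2^az}$ for each fixed $a\geqslant0$. Hence
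$$Z_\varrho(y)\asymp(\log y)^z,\qquad\mathbb E_y(\tau^a)\asymp(\log y)^{(2^a-1)z}\qquad(y\geqslant2).\tag{2.1}$$
We shall also use the identity
$$\Delta(mn,u)=\sum_{d\mid m}\Delta(n,u-\log d)\qquad\big((m,n)=1\big).\tag{2.2}$$

## 3. Basic lemmas

The three lemmas of this section are standard, and we prove them for completeness. The first is a weighted form of the upper bound in [7; th. 61].

**Lemma 3.1.** *For $x\geqslant2$, we have $S_{t,\varrho}(x)\ll x(\log x)^{z-1}\,\mathbb E_x(\Delta^t)$.*

*Proof.* Put $f:=\varrho\Delta^t$ and $h:=\varrho\tau^t$. By (2.2), $f(mn)\leqslant h(m)f(n)$ when $(m,n)=1$. Since $h(p^\nu)\ll(\nu+1)^t$, Chebyshev's bound gives $\sum_{p^\nu\leqslant w}h(p^\nu)\log p^\nu\ll w$ for $w\geqslant1$. From $\log x\leqslant x/n+\sum_{p^\nu\|n}\log p^\nu$, we therefore get
$$S_{t,\varrho}(x)\log x\leqslant x\sum_{n\leqslant x}\frac{f(n)}n+\sum_{m\leqslant x}f(m)\sum_{p^\nu\leqslant x/m}h(p^\nu)\log p^\nu\ll x\sum_{n\leqslant x}\frac{f(n)}n.$$
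Write $n=ab$ with $a$ squarefree, $b$ squarefull and $(a,b)=1$. The sum of $h(b)/b$ over squarefull $b$ converges, so the last sum over $n$ is $\ll Z_\varrho(x)\mathbb E_x(\Delta^t)$. Now apply (2.1). ∎

The next estimate is essentially the one used in [9].

**Lemma 3.2.** *Let $I$ be an interval of finite length $\ell$, and let $y\geqslant2$. Then, with an absolute implied constant,*
$$\sum_{p>y,\ \log p\in I}\frac1p\ll\frac{\ell}{\log y}+\frac1{\sqrt y}.$$

*Proof.* Suppose first that $\ell\leqslant1$ and that the sum is not empty. Let $v$ be the least prime occurring in it. The others lie in $]v,v+h]$, where $h:=2\ell v+\sqrt v$. By (1.5), the sum is at most $(1+4h/\log v)/v$, which is acceptable. If $\ell>1$, cut $I$ into at most $2\ell$ intervals of length at most $1$. Each contributes $\ll1/\log y$. ∎

The third lemma is a local version of the functional inequality of [9] and [3; lemma 4.1].

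**Lemma 3.3.** *Let $f$ be a real arithmetic function such that $f(np)\geqslant f(n)$ whenever $p\nmid n$. Then $\mathbb E_y(f)$ is a non-decreasing function of $y$, and, for $y\geqslant2$,*
$$\mathbb E_{y^2}(f)-\mathbb E_y(f)\ll\mathbb E_{y^2}(w_y),\qquad\text{where}\quad w_y(n):=\sum_{\substack{y<p\leqslant y^2\\ p\nmid n}}\frac{f(np)-f(n)}p.$$

*Proof.* The quantity $\mathbb E_y(f)$ changes only when $y$ passes through a prime $p$. Separating the integers divisible by $p$ from the others, we find that the jump is
$$\mathbb E_p(f)-\mathbb E_{p-1}(f)=\frac{\varrho(p)}{pZ_\varrho(p)}\sum_n\nolimits^{p-1}\frac{\varrho(n)}n\{f(np)-f(n)\}\geqslant0.$$
If $y<p\leqslant y^2$, then $\varrho(p)/Z_\varrho(p)\ll1/Z_\varrho(y^2)$ by (2.1). Extend the last sum to all $n$ counted by $\sum^{y^2}$ and not divisible by $p$, then sum over $p$. ∎

## 4. An exponential moment

Put $\mu_q(n):=M_q(n)/\tau(n)$. We have $\mu_1(n)=1$, and $1\leqslant\mu_q(n)\leqslant\tau(n)^{q-1}$ for $q\geqslant2$. For $T>0$, define
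$$\Phi(n,T):=\frac T{\tau(n)}\int_{\mathbb R}\big(\mathrm e^{\Delta(n,u)/T}-1\big)\,\mathrm du-1=\sum_{q\geqslant2}\frac{\mu_q(n)}{q!\,T^{q-1}}.\tag{4.1}$$
As a function of $T$, this is continuous and decreases strictly from $\infty$ to $0$. Hence there is a unique $D(n)>0$ with $\Phi(n,D(n))=1$, and this equation is (1.3). The series also shows that
$$T\mapsto T\,\Phi(n,T)\ \text{ is decreasing}.\tag{4.2}$$
Since $\Phi(n,T)\geqslant\mu_2(n)/(2T)$ and $\Phi(n,\tau(n))\leqslant\mathrm e-2<1$, we have
$$\tfrac12\leqslant\tfrac12\mu_2(n)\leqslant D(n)\leqslant\tau(n).\tag{4.3}$$

For the rest of this section, we fix $n\geqslant1$ and write
$$T:=D(n),\qquad\tau:=\tau(n),\qquad g(u):=T\big(\mathrm e^{\Delta(n,u)/T}-1\big).$$
By (1.3), $\int_{\mathbb R}g(u)\,\mathrm du=2\tau$.

Our first bound is the exponential analogue of the inequality $\Delta(n)^q\leqslant2^qM_q(n)$ of [7; (5.56)].

**Lemma 4.1.** *We have*
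$$\Delta(n)\leqslant2D(n)\log\{1+2\tau(n)\},\qquad\max_u g(u)\leqslant4\tau(n)^2.$$

*Proof.* Choose $u_0$ with $\Delta(n,u_0)=\Delta(n)$. For $u_0-1\leqslant u\leqslant u_0$, we have $\Delta(n,u)+\Delta(n,u+1)\geqslant\Delta(n)$. By convexity of the exponential,
$$g(u)+g(u+1)\geqslant2T\big(\mathrm e^{\Delta(n)/(2T)}-1\big).$$
Integrating over this range of $u$, we get $\mathrm e^{\Delta(n)/(2T)}\leqslant1+\tau/T$. Since $T\geqslant\frac12$, the first bound follows, and so does
$$\max_u g(u)\leqslant T\{(1+\tau/T)^2-1\}=2\tau+\tau^2/T\leqslant4\tau^2.\qquad∎$$

**Proposition 4.2.** (i) *If $p\nmid n$, then $D(n)\leqslant D(np)\leqslant2D(n)$.*

(ii) *For $y\geqslant2$, we have, with an absolute implied constant,*
$$\sum_{p>y,\ p\nmid n}\frac{D(np)-D(n)}p\ll\frac{\tau(n)}{\log y}+\frac{\tau(n)^3}{\sqrt y}.$$

*Proof.* (i) Let $p\nmid n$. Then $\tau(np)=2\tau$ and $\Delta(np,u)=\Delta(n,u)+\Delta(n,u-\log p)$. Minkowski's inequality gives $M_q(np)\leqslant2^qM_q(n)$, that is, $\mu_q(np)\leqslant2^{q-1}\mu_q(n)$. Thus $\Phi(np,2T)\leqslant\Phi(n,T)=1$, and so $D(np)\leqslant2T$.

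Next, we have the identity
$$T\big(\mathrm e^{\Delta(np,u)/T}-1\big)=g(u)+g(u-\log p)+\frac{g(u)g(u-\log p)}T.$$
Integrating it and using (4.1), we obtain
$$\Phi(np,T)=1+\frac{R(p)}T,\qquad\text{where}\quad R(p):=\frac1{2\tau}\int_{\mathbb R}g(u)g(u-\log p)\,\mathrm du\geqslant0.$$
In particular, $\Phi(np,T)\geqslant1$, so $D(np)\geqslant T$.

(ii) For $p\nmid n$, the last inequality and (4.2) give
$$D(np)=D(np)\,\Phi\big(np,D(np)\big)\leqslant T\,\Phi(np,T)=D(n)+R(p).\tag{4.4}$$

It remains to average $R(p)$. The step function $g$ jumps only at the points $\log d-1$ and $\log d$, where $d\mid n$. It can therefore be written as $\sum_jc_j\mathbf 1_{I_j}$, with fewer than $2\tau$ disjoint bounded intervals $I_j$. We have $\sum_jc_j|I_j|=2\tau$, and $0\leqslant c_j\leqslant4\tau^2$ by Lemma 4.1. Applying Lemma 3.2 to the intervals $u-I_j$, we get, uniformly in $u$,
$$\sum_{p>y}\frac{g(u-\log p)}p\ll\sum_jc_j\Big(\frac{|I_j|}{\log y}+\frac1{\sqrt y}\Big)\ll\frac\tau{\log y}+\frac{\tau^3}{\sqrt y}.$$
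Integrating against the probability density $g(u)/(2\tau)$ yields the same bound for $\sum_{p>y}R(p)/p$. By (4.4), this proves (ii). ∎

## 5. Moments of $D$

**Proposition 5.1.** *Let $t\geqslant1$, $z>0$ and $\varrho\in\mathcal M_z$. For $x\geqslant3$, we have*
$$\mathbb E_x(D^t)\ll(\log x)^{\max\{\beta-z,\,0\}}(\log_2x)^{t\delta}.$$

*Proof.* For integer $k\geqslant0$, put
$$y_k:=\exp(2^k),\qquad A_k:=\{\mathbb E_{y_k}(D^t)\}^{1/t},\qquad X_k(n):=\frac{\tau(n)}{2^k}+\frac{\tau(n)^3}{y_k^{1/4}}.$$
By Proposition 4.2(i) and the mean value theorem,
$$0\leqslant D(np)^t-D(n)^t\leqslant t\,2^{t-1}D(n)^{t-1}\{D(np)-D(n)\}\qquad(p\nmid n).$$
We may thus apply Lemma 3.3 with $f=D^t$ and $y=y_{k-1}$. In view of Proposition 4.2(ii), it gives
$$0\leqslant A_k^t-A_{k-1}^t\ll\mathbb E_{y_k}\big(D^{t-1}X_k\big)\qquad(k\geqslant1).\tag{5.1}$$

By (2.1), we have
$$\mathbb E_{y_k}(X_k^t)\ll2^{k\{(2^t-1)z-t\}}+\frac{2^{k(8^t-1)z}}{y_k^{t/4}}\ll2^{k(\beta-z)},$$
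since $y_k$ grows doubly exponentially. From (5.1) and Hölder's inequality, it follows that
$$A_k^{t-1}(A_k-A_{k-1})\leqslant A_k^t-A_{k-1}^t\ll A_k^{t-1}\,2^{k(\beta-z)/t}.$$
Hence $A_k-A_{k-1}\ll2^{k(\beta-z)/t}$. Also, $A_0\leqslant2$ by (4.3).

Let $K$ be the least integer such that $y_K\geqslant x$. Then $2^K\asymp\log x$, and
$$\{\mathbb E_x(D^t)\}^{1/t}\leqslant A_K\ll\sum_{0\leqslant k\leqslant K}2^{k(\beta-z)/t}.$$
The last sum is $\ll(\log x)^{(\beta-z)/t}$ if $\beta>z$. It is $\ll\log_2x$ if $\beta=z$, and $\ll1$ if $\beta<z$. ∎

*Remark.* Since $\mu_2\leqslant2D$, we also get $\mathbb E_x(\mu_2^t)\ll(\log x)^{\beta-z}$ for $z>z_t$. This is the upper bound in [3; prop. 5.1(iii)], on which [3; th. 1.3] rests.

## 6. Proof of Theorem 1.1

Put $B:=2^{t+1}z$. If $\tau(n)\leqslant(\log x)^B$, then Lemma 4.1 gives $\Delta(n)\ll D(n)\log_2x$. Otherwise, $\Delta(n)^t\leqslant\tau(n)^t\leqslant\tau(n)^{t+1}/(\log x)^B$. By (2.1), we have $\mathbb E_x(\tau^{t+1})\ll(\log x)^B$. Therefore
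$$\mathbb E_x(\Delta^t)\ll(\log_2x)^t\,\mathbb E_x(D^t)+1\qquad(x\geqslant3).\tag{6.1}$$
Inserting Proposition 5.1 and applying Lemma 3.1, we obtain (1.4). ∎

## 7. Proof of Theorem 1.3

The case $t=1$ is contained in Theorem 1.1, so assume that $t>1$. By (6.1) and Lemma 3.1, it is enough to show that $A_K^t\ll K$, with the notation of Section 5. This will follow from (5.1) once we prove that
$$\mathbb E_{y_k}\big(D^{t-1}X_k\big)\ll1\qquad(k\geqslant1).\tag{7.1}$$

We use a change of weight borrowed from [3; §6]. Put
$$r:=\max\{1,t-1\}<t,\qquad v:=2^{t-r}z,\qquad\sigma:=2^{(t-r)\omega}\varrho\in\mathcal M_v.$$
The function $u\mapsto u/(1-2^{-u})$ is strictly increasing for $u>0$. Hence $2^rv=2^tz_t>2^rz_r$, that is, $v>z_r$. Proposition 5.1, applied to $(r,v,\sigma)$, now gives
$$\mathbb E_{y,\varrho}\big(D^r\tau^{t-r}\big)=\frac{Z_\sigma(y)}{Z_\varrho(y)}\,\mathbb E_{y,\sigma}(D^r)\ll(\log y)^{2^rv-r-z}=(\log y)^{t-r}\qquad(y\geqslant3).\tag{7.2}$$

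Since $0<t-1\leqslant r$, we have $\xi^{t-1}\leqslant\xi^r+1$ for all $\xi>0$. Taking $\xi=2^kD/\tau$, and recalling that $D\leqslant\tau$, we get
$$D^{t-1}X_k\leqslant D^r\Big(\frac\tau{2^k}\Big)^{t-r}+\Big(\frac\tau{2^k}\Big)^t+\frac{\tau^{t+2}}{y_k^{1/4}}.$$
Under $\mathbb E_{y_k}$, the first term has bounded expectation by (7.2). So have the other two, by (2.1) and the relation $(2^t-1)z=t$. This establishes (7.1). ∎
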